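# The Higgs Portal from Visible Line Shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On-shell visible Higgs rates leave the mixing angle of a Higgs portal degenerate with its invisible width. The known sum rule that separates them needs measured invisible rates. We show that, for any hidden sector that mixes in above the start of the off-shell region, $\cos^4\chi$ is a weighted geometric mean of the visible off-shell signal strength. For a finite energy range we find the exact allowed band, whose upper edge holds for every hidden spectrum. Beyond the portal, we derive the optimal Higgs width bound from upper limits on binned $gg\to ZZ$ yields, with analyticity replacing the usual equality of on-shell and off-shell couplings. Adding a recoil measurement bounds the mass of a state that has not been produced.

## 1 Introduction

Off-shell production of the 125 GeV Higgs boson is now established. CMS observes it at more than five standard deviations and infers a width of $5.1^{+2.0}_{-1.8}$ MeV [1], and ATLAS finds evidence for it [2]. The method [3] assumes that the couplings on the peak equal those in the tail. On-shell interference avoids this assumption, but its limits are 92 MeV and 307 MeV [4].

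New states can invalidate the assumption [5,6]. CMS therefore profiles a finite set of additional couplings [1]. Stylianou and Weiglein scan three types of scalar extension and find that the bound weakens by up to a factor of about two [7]. These conclusions apply to the families that were examined.

The Higgs portal poses the same problem in its simplest form. For two mixed scalars with visible rates $\mathcal R_i$ and invisible rates $\mathcal J_i$, normalized to the Standard Model (SM), Refs. [8] give

$$\cos^2\chi=\mathcal R_1+\mathcal J_1,\qquad \mathcal R_1+\mathcal J_1+\mathcal R_2+\mathcal J_2=1. \tag{1}$$

Using these relations requires both states to be produced and their invisible rates to be separated, a task assigned there to a linear collider. Spectral representations extend the second relation to general hidden sectors [9,10], but evaluating it still requires the hidden rates.

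We show that visible data suffice, and that the width bound survives an arbitrary analytic energy dependence of the couplings. Our tools are classical: the modulus representation of hadronic form factors [11], the method of unitarity bounds [12], and extremal problems in Hardy spaces [13]. To our knowledge, the resulting Higgs sum rule and sharp bounds, Eqs. (8), (9), (11), (13) and (15), are new. All results are analytic, and we perform no fit to data.

## 2 The Higgs portal with an arbitrary hidden sector

We couple the doublet to a hidden operator through a renormalizable interaction $|\phi_s|^2\mathcal O$. Let $m$ be the mass of the observed state $H_1$, and set $x=s-m^2$.

As in Refs. [8], we work to lowest order in the doublet's couplings to SM particles and treat $H_1$ as narrow. Its decay channels, standard or hidden, then affect the region below the off-shell window only through its width $\Gamma_1$. The rest of the hidden sector may be strongly coupled and may contain any number of resonances or continua.

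The propagator of the neutral doublet field has the Källén–Lehmann form [9,10]

$$G(x)=\int\frac{d\rho(y)}{x-y},\qquad \rho\ge0,\qquad\int d\rho=1,\qquad \rho(\{0\})=z\equiv\cos^2\chi>0. \tag{2}$$

Each $s$-channel Higgs-exchange amplitude between SM states is its SM value times $F(x)=xG(x)$. The visible off-shell signal strength, meaning the coefficient of the pure Higgs term in the rate, is

$$\mu(x)=|F(x+i0)|^2 .$$

Counting all non-standard decays in $\mathcal J_1$, the peak rates obey

$$\mathcal R_1+\mathcal J_1=z,\qquad \Gamma_1/\Gamma^{\rm SM}=z^2/\mathcal R_1 . \tag{3}$$

It is therefore enough to determine $z$.

Positivity of $\rho$ restricts the phase of $F$. For ${\rm Im}\,x>0$ we have $-\pi<\arg G<0$, so $\ln F$ is analytic with bounded imaginary part. Define $\xi(y)=-\arg F(y+i0)/\pi$, which satisfies $0\le\xi(y)\,{\rm sgn}\,y\le1$. The exponential Herglotz representation [14] reads

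$$\ln F(x)=C+\int\xi(y)\left[\frac1{x-y}+\frac y{1+y^2}\right]dy$$

with real $C$. Hence

$$\ln\left|\frac{F(iT)}{F(it)}\right|=\int\xi(y)\,y\left[\frac1{y^2+t^2}-\frac1{y^2+T^2}\right]dy .$$

By Eq. (2), $F(it)\to z$ as $t\to0$ and $F(iT)\to1$ as $T\to\infty$. Since $y\xi\ge0$, monotone convergence gives the second relation below. The subtraction can then be removed, and $F(iT)\to1$ fixes the constant:

$$F(x)=\exp\int\frac{\xi(y)\,dy}{x-y},\qquad \int\frac{\xi(y)}y\,dy=-\ln z. \tag{4}$$

Suppose that $H_1$ is the only state in $\rho$ below $y=X>0$. Then $F>0$ for $x\le0$, and $F\ge(zX-x)/(X-x)>0$ for $0<x<zX$. Thus

$$\xi(y)=0\quad\text{for } y<zX. \tag{5}$$

The two-state model with a narrow $H_2$ and $X=m_{H_2}^2-m^2$ has $F=(x-zX)/(x-X)$. Its $\xi$ equals one on $[zX,X]$ and vanishes elsewhere.

## 3 A visible sum rule for the LHC

Let $\mu$ be measured on a window $a\le x\le b$, with $0<a<b\le\infty$. We define

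$$\bar F=\exp\left[\frac12\int_a^b\ln\mu\;d\omega\right],\qquad d\omega=\frac{dx}{\pi x\sqrt{(x/a-1)(1-x/b)}}. \tag{6}$$

Substituting $u=1/x=\frac12(1/a+1/b)+\frac12(1/a-1/b)\cos\theta$ gives $d\omega=d\theta/\pi$ on $[0,\pi]$. So $\bar F^2$ is a geometric mean of $\mu$.

Eq. (4) implies

$$\ln\frac{|F(x+i0)|}z={\rm P}\!\!\int\frac{\xi(y)}y\,\frac{dy}{1-yu}.$$

The principal-value average of $(A-B\cos\theta)^{-1}$ is zero for $|A|<|B|$ and ${\rm sgn}A/\sqrt{A^2-B^2}$ for $|A|>|B|$. Averaging over $\theta$ therefore yields

$$\ln\frac{\bar F}z=\int_{-\infty}^a\frac{\xi\,k}{y}\,dy-\int_b^\infty\frac{\xi\,k}y\,dy,\qquad k(y)=\frac1{\sqrt{(1-y/a)(1-y/b)}}. \tag{7}$$

To justify the exchange of integrals, set $v=1/y$, which turns the inner integral into the Hilbert transform ${\rm P}\!\int\xi\,dv/(v-u)$. The part of $\xi$ with $|v|\le2/a$ lies in $L^3$, and $d\omega/du$ lies in $L^{3/2}$. For this part we use M. Riesz's identity $\int f\,\mathcal Hg=-\int g\,\mathcal Hf$, valid for conjugate exponents. The remainder converges absolutely by Eq. (4).

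Both integrals in Eq. (7) are non-negative, and the phase inside the window has dropped out. The first integral vanishes, by Eq. (5), under the gap condition

> **(G)** $H_1$ is the only state in $\rho$ below $y=a/z$.

Since $z\ge\mathcal R_1$, a gap up to $a/\mathcal R_1$ is sufficient. With (G), $b=\infty$ and $s_0=m^2+a$, we obtain the sum rule

$$\boxed{\;\mathcal R_1+\mathcal J_1=\cos^2\chi=\exp\left[\frac{\sqrt{s_0-m^2}}{2\pi}\int_{s_0}^\infty\frac{\ln\mu\;ds}{(s-m^2)\sqrt{s-s_0}}\right]\;} \tag{8}$$

The right-hand side contains only visible data. Together with $\mathcal R_1$, it fixes the invisible rate and the total width through Eq. (3). The obstacle identified in Refs. [8], that the LHC sees only a superposition of invisible rates, does not arise. Without (G), the right-hand side is an upper bound.

Now let $b$ be finite, and put $r=a/(b-a)$. On $(b,\infty)$ the kernel $k$ decreases. The measure $\xi\,dy/y$ has density at most $1/y$ and mass at most $-\ln z$. The second integral in Eq. (7) is therefore largest when $\xi=1$ on $[b,b/z]$. Dropping the first integral,

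$$\ln\frac z{\bar F}\le\int_{z/b}^{1/b}\frac{dv}{\sqrt{(1/a-v)(1/b-v)}}=2\,{\rm arsinh}\sqrt{r(1-z)} .$$

We halve both sides and take the hyperbolic sine. Using $\sin^22\chi=4z(1-z)$, this gives

$$\boxed{\;0\le\cos^2\chi-\bar F\le\sqrt{r\bar F}\;|\sin2\chi|\;} \tag{9}$$

The left inequality uses (G). The right inequality holds for every spectrum in Eq. (2), including those with lighter scalars. For $\bar F\le1$ it can be solved for $z$:

$$\mathcal J_1\le\bar F\,\frac{1+2r+2\sqrt{r(1+r-\bar F)}}{1+4r\bar F}-\mathcal R_1 . \tag{10}$$

The band (9) is optimal in terms of $\bar F$. In the two-state model with $X\ge b/z$, Eq. (7) gives $\ln(z/\bar F)=\int_{zX}^Xk\,dy/y$. This saturates the upper edge at $X=b/z$ and decreases continuously to zero as $X\to\infty$.

As an illustration, take $m=125$ GeV and a window from 220 GeV to 2 TeV, so that $r=0.0083$. A hypothetical value $\bar F=0.90$ implies $0.900\le\cos^2\chi\le0.941$, whatever lies above 2 TeV. Present off-shell data are too imprecise for this to improve on $\mathcal R_1\le z\le1$.

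## 4 Lessons for the Higgs width beyond the portal

A width enhancement that leaves the peak rates unchanged needs couplings larger than in the SM. This lies outside Eq. (2), so we now give up positivity and keep only analyticity.

Set $b=\infty$. The map

$$\zeta=\frac{\sqrt a-\sqrt{a-x}}{\sqrt a+\sqrt{a-x}}$$

sends the plane cut along $[a,\infty)$ to the unit disc. The Higgs pole goes to $\zeta=0$, and the upper lip of the cut to $e^{i\theta}$. Our hypothesis is

> **(A)** The $gg\to ZZ$ amplitude is $F\mathcal A_H+\mathcal A_{\rm box}$, with SM amplitudes $\mathcal A_H$ and $\mathcal A_{\rm box}$. The function $F$ obeys $F(x^*)=F(x)^*$ and belongs to the Smirnov class $N^+$ of the disc. The on-shell signal strength satisfies $\mu_{\rm on}\Gamma_1/\Gamma^{\rm SM}=F(0)^2$.

The class $N^+$ consists of bounded analytic functions divided by bounded outer functions. It contains every function that is analytic off the cut and bounded, apart from power growth at infinity and at finitely many points of the cut.

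Hypothesis (A) allows any combination of extra scalars with couplings of either sign, propagator loops, and electroweak-neutral coloured loops, provided their singularities lie above $s_0\le4m_t^2$. These are the three types studied one at a time in Ref. [7]. Normalizing to the top loop introduces no poles, because that loop is proportional to

$$\int_0^1d\alpha\int_0^{1-\alpha}d\beta\,\frac{1-4\alpha\beta}{m_t^2-\alpha\beta s},$$

which has bounded phase and no zeros off its cut. The hypothesis excludes modified box diagrams, new tensor structures, and cuts below $s_0$, such as the enhanced light-quark loops fitted in Ref. [1].

We use three standard facts [15]:

1. If $F\in N^+$, then $\ln|F(0)|$ is at most the boundary average of $\ln|F|$.
2. If $\ln W$ is integrable on the circle, there is an outer function $\psi$ with $|\psi|^2=W$ there and $\psi^{\pm1}\in N^+$. Its value $\psi(0)^2$ is the geometric mean of $W$.
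3. A function in $N^+$ with square-integrable boundary values lies in the Hardy space $H^2$.

Divide $[a,\infty)$ into bins $I_1,\dots,I_n$ of weight $\omega_j=\omega(I_j)$. These weights follow from $\omega([a,x])=(2/\pi)\arctan\sqrt{x/a-1}$. Let $w(x)$ be the SM signal spectrum, and write $\omega'=d\omega/dx$. The last bin lies beyond experimental reach. There we set $w=\omega'$ and assume that the average of $\mu$ is at most some $K$. We take $\ln(w/\omega')$ to be $\omega$-integrable.

First suppose that the signal strength in each bin is bounded, $\int_{I_j}p_j\,\mu\,dx\le\mu_j$, where $p_j=w/\int_{I_j}w$ and $\mu_n=K$. Put $q_j=\omega'/\omega_j$ and $D_j=\int_{I_j}q_j\ln(q_j/p_j)\,dx$. Jensen's inequality gives

$$\int_{I_j}q_j\ln\mu\,dx=\int_{I_j}q_j\ln\frac{\mu p_j}{q_j}\,dx+D_j\le\ln\mu_j+D_j .$$

Summing with weights $\omega_j$ and using fact 1,

$$\boxed{\;\frac{\Gamma_1}{\Gamma^{\rm SM}}\le\frac1{\mu_{\rm on}}\prod_{j=1}^n\left(\mu_j\,e^{D_j}\right)^{\omega_j}\;} \tag{11}$$

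The outer function with $|F|^2=\mu_jq_j/p_j$ on each $I_j$ attains equality. The constants $D_j$ depend only on the SM spectrum and the binning, and $D_n=0$.

A large width must therefore produce an excess somewhere on the cut. Sharpness shows that some assumption on the last bin is unavoidable, but its influence is weak. For the window used above, $\omega_n=0.058$. Allowing $K=100$ costs a factor 1.3, and $K=10^4$ costs a factor 1.7. About 62% of the weight lies between 220 GeV and the top threshold, so this region needs to be measured well.

Experiments count events, which include interference with the box. Let $d\Phi$ include the parton luminosity, acceptance and helicity sums at fixed $x$. Then $w=\int d\Phi\,|\mathcal A_H|^2$, and we define $c(x)$ by $wc=-\int d\Phi\,\mathcal A_H^*\mathcal A_{\rm box}$. After completing the square, an upper limit on the yield in bin $j$ becomes

$$Q_j(F)\equiv\int_{I_j}w\,|F-c|^2\,dx\le N_j . \tag{12}$$

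In the last bin, $c=0$ and $N_n=K\omega_n$.

Choose numbers $\lambda_j>0$. Let $\psi$ be the outer function with $|\psi|^2=\lambda_jw/\omega'$ on $I_j$, and extend $|\psi|$ and $c$ to the lower semicircle by reflection. By Cauchy–Schwarz, $\int w|c|^2dx$ is at most the box yield. Thus $\psi c$ is square integrable and has a Fourier series $\sum_lc_le^{il\theta}$ with real coefficients.

We claim that some $F$ obeying (A) and (12) has $F(0)=f$ if and only if

$$\boxed{\;\big(\psi(0)f-c_0\big)^2+\sum_{l<0}c_l^2\le\sum_j\lambda_jN_j\quad\text{for all }\lambda_j>0\;} \tag{13}$$

For necessity, note that $\sum_j\lambda_jQ_j=\oint|\psi F-\psi c|^2\,d\theta/2\pi$. When this is finite, fact 3 gives $\psi F\in H^2$, so $\psi F$ has no negative Fourier modes. By Parseval's identity, the minimum of $\sum_j\lambda_jQ_j$ at fixed $F(0)=f$ is the left side of Eq. (13). It is attained by

$$F=\psi^{-1}\Big[\psi(0)f+\sum_{l>0}c_l\zeta^l\Big].$$

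For sufficiency, let $\mathcal C$ be the set of vectors $N'$ for which some admissible $F$ has $F(0)=f$ and $Q_j(F)\le N_j'$ for all $j$. This set is convex and stable under increasing any component. It is also closed. Indeed, along a convergent sequence of vectors the functions $\psi F$ are bounded in $H^2$. A weakly convergent subsequence preserves the value at zero, and each $Q_j$ is weakly lower semicontinuous.

If $N\notin\mathcal C$, a separating hyperplane gives $\lambda_j\ge0$ with $\lambda\cdot N<\inf_{\mathcal C}\lambda\cdot N'$. Since $\mathcal C$ lies in the non-negative orthant, this persists when all $\lambda_j$ are increased slightly. The infimum is the minimum found above, so Eq. (13) fails. This proves the claim.

Each choice of $\lambda$ gives a valid interval for $f$, and hence a bound on $\Gamma_1/\Gamma^{\rm SM}=f^2/\mu_{\rm on}$. Their intersection is the exact allowed set under (A) and (12). If it excludes zero, the width is also bounded from below. We do not claim that every extremal function comes from a Lagrangian.

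Narrow scalars below the window, the loophole found by Logan [6], can be included. For real poles at $\zeta_1,\dots,\zeta_p\ne0$, apply the same arguments to $BF$ and $Bc$, where

$$B=\prod_i\frac{\zeta-\zeta_i}{1-\zeta_i\zeta}.$$

Since $|B|=1$ on the cut, the bounds remain sharp, and Eq. (11) acquires the factor $\prod_i\zeta_i^{-2}$. This factor diverges when a scalar approaches $H_1$ in mass. It has to, because a degenerate state can cancel any excess coupling.

## 5 Hidden-sector spectroscopy at a linear collider

We return to the portal, where a recoil measurement provides $z$ independently of the line shape. Eq. (9) then becomes a consistency test. Unlike Eq. (1), it does not require a second state to be produced.

The position inside the band carries further information. Suppose that $\Delta=\ln(z/\bar F)>0$, and let $X$ be the lower edge of the spectrum other than $H_1$. If $X>b/z$, Eq. (5) confines $\xi$ to $y\ge zX$. The argument that led to Eq. (9) then gives

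$$\Delta\le\int_{zX}^X\frac{k(y)}y\,dy\le\frac{(1-z)\sqrt{ab}}{zX-b}. \tag{14}$$

The last step uses $k\le\sqrt{ab}/(y-b)$ and $y(y-b)\ge y^2(1-b/zX)$.

The middle expression decreases strictly with $X$, so it equals $\Delta$ at a unique $X_*\ge b/z$. The lightest new state or threshold therefore has a mass $M$ obeying

$$\boxed{\;M^2-m^2\le X_*\le\frac1z\left[b+\frac{(1-z)\sqrt{ab}}\Delta\right]\;} \tag{15}$$

This holds trivially if $X\le b/z$, and the two-state model attains $X_*$. The bound needs no perturbativity assumption on the hidden sector. It is a finite-energy counterpart of the convergence bound on Wilson coefficients in Ref. [10].

Finally, under (G) the complete visible line shape determines the whole spectrum. By Eqs. (4) and (5), $\ln F$ is analytic on the cut plane with bounded imaginary part, so it lies in $H^2$. The Schwarz formula recovers it from its real part:

$$F(x)=\exp\left[\frac{\sqrt{a-x}}{2\pi}\int_a^\infty\frac{\ln\mu(y)\,dy}{(y-x)\sqrt{y-a}}\right]. \tag{16}$$

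The poles and discontinuity of $F/x$ give $\rho$. This predicts the inclusive recoil spectrum, including hidden continua and cascade decays. The normalization of $\rho$ becomes the condition that the exponent in Eq. (16) vanish as $x\to-\infty$. This generalizes the four-term sum rule in Eq. (1) using visible data alone.

The reconstruction of the mixing angle and the phase is stable. For two portals $F$ and $\tilde F$ that obey (G), write $\ln(F/\tilde F)=\sum_{l\ge0}d_l\zeta^l$. Its real and imaginary parts have mean squares $d_0^2+\frac12\sum_{l>0}d_l^2$ and $\frac12\sum_{l>0}d_l^2$. Therefore

$$\ln^2\frac z{\tilde z}+\pi^2\int(\xi-\tilde\xi)^2\,d\omega=\frac14\int\ln^2\frac\mu{\tilde\mu}\,d\omega . \tag{17}$$

The error on $\ln\cos^2\chi$ is thus at most half the root-mean-square error on $\ln\mu$, however complicated the hidden sector is.

Two steps remain before these results can be applied to data. Electroweak corrections to Eq. (2) must be included for percent-level work, and Eq. (13) must be evaluated with the experiments' binned templates. The resulting width limit will in general be weaker than the one for constant couplings, but it will hold for every model satisfying (A) and the assumed bound on the last bin.
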